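\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}\newcommand{\cK}{\mathcal K}\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\fg}{\mathfrak g}\newcommand{\ft}{\mathfrak t}\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}\newcommand{\fl}{\mathfrak l}\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}\newcommand{\fr}{\mathfrak r}\newcommand{\fk}{\mathfrak k}
\newcommand{\fD}{\mathfrak D}\newcommand{\bB}{\mathbf B}\newcommand{\bO}{\mathbf O}
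\newcommand{\Higgs}{\mathbf{Higgs}}\newcommand{\db}{\bar\partial}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ram}{Ram}\DeclareMathOperator{\supp}{supp}

\title[Donagi--Markman cubic on arbitrary symplectic leaves]{Donagi--Markman cubic on arbitrary symplectic leaves of the generalised Hitchin system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20, 14D07, 14H70}

\begin{document}
\begin{abstract}
Bruzzo and Dalakov have computed the Donagi--Markman cubic of the generalised $G$-Hitchin system on maximal rank symplectic leaves, at smooth cameral covers. We compute it on every leaf which is an algebraically integrable system, for any curve and any polar divisor. The cameral covers may be singular, reducible or non-reduced. In genus at least two we also classify these leaves: they are exactly the ones whose coadjoint orbits determine the principal parts of the eigenvalues of the Higgs field.
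\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The general fibres of an algebraically completely integrable Hamiltonian system (ACIHS) are Lagrangian abelian varieties. Donagi and Markman \cite{DM} found that the derivative of their period matrix is a cubic form on the base. This cubic is the third derivative of the pre-potential, and it governs the curvature of the special K\"ahler metric.

A large supply of examples comes from Higgs bundles on a curve $X$ with poles on a divisor $D$. Their moduli space is Poisson (\cite{Bot}, \cite{Mar}), and its symplectic leaves are obtained by fixing the coadjoint orbits of the polar parts. For $D=0$ the cubic was computed by Pantev and Balduzzi (\cite{Bal}, see also \cite{HHP}). Bruzzo and Dalakov \cite{BD} extended the formula to leaves of maximal rank, assuming that $K_X(D)^2$ is very ample and that the cameral cover is smooth, with simple ramification.

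For $GL_n$ and $D=0$, Baraglia and Huang \cite{BH} have since treated all smooth spectral curves and related the higher derivatives to topological recursion. Bertola and Korotkin \cite{BK} obtained variational formulae for $GL_n$ with generic poles. Families of nodal spectral curves and their special K\"ahler metrics are studied in \cite{Hit} and \cite{HWX}.

On the remaining leaves two difficulties arise. First, every cameral cover in the leaf may be singular, or even non-reduced. Second, the leaf need not be an ACIHS, so that there may be no cubic; compare the restriction to ``good'' leaves in \cite{Boa}. Integrability is known for parahoric Hitchin systems \cite{BKV}. For $GL_n$ and reduced $D$, Lee and Lee \cite{LL} have completed arbitrary leaves to integrable systems, provided generic parabolic weights exist. We address both difficulties, for all $X$, $D$ and semi-simple $G$.

Let $S$ be a symplectic leaf in the moduli space of regularly stable Higgs bundles, and $h:S\to\cB$ the Hitchin map. A \emph{Liouville torus} is a compact connected component of a fibre $h^{-1}(o)$ along which $h$ has rank $\frac12\dim S$. The nearby Liouville tori are parametrised by a germ of submanifold $(\bB,o)\subset\cB$, which carries the cubic. We call $S$ an ACIHS if its general point lies on a Liouville torus.

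For $b\in\cB$, let $\pi:Y_b\to X$ be the normalisation of the cameral cover, taken with its reduced structure. Let $\lambda$ be the tautological $\ft$-valued meromorphic 1-form on $Y_b$, and put
\[
V_b=H^0(Y_b,\ft\otimes K_{Y_b})^W .
\]
The usual discriminant may vanish identically on $S$. We replace it by $\fD$, the last elementary symmetric function of the $\alpha(\lambda)$, $\alpha\in\cR$, which is not identically zero on $S$.

\begin{thma}
Let $X$ be a smooth projective curve, $D\ge0$ any divisor, $G$ a semi-simple group and $S$ any symplectic leaf. Let $o\in h(S)$, with $\fD_o\neq0$. A component of $h^{-1}(o)$ is a Liouville torus if and only if $\dim S=2\dim V_o$. It is then isogenous to the generalised Prym variety of $Y_o$, and $\xi\mapsto\partial_\xi\lambda$ identifies $T_{\bB,o}$ with $V_o$.

Suppose moreover that the number of distinct zeros of $\fD_b$ is constant on $\bB$, as is the case for a general Liouville torus. Then the Donagi--Markman cubic is
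\[
c_o(\xi,\eta,\zeta)=\sum_{q\in\Ram(\pi)}\frac1{\ord_q\pi^*\fD_o}\,
\Res^2_q\left(\pi^*\frac{\partial_\xi\fD}{\fD}\,\la\eta,\zeta\ra\right).
\]
\end{thma}

In the situation of \cite{BD} all the orders are equal to $2$, and we recover Theorem A of that paper. Our second formula is symmetric, and it remains valid when branch points collide with each other or with the poles. A cameral cover is called \emph{elliptic} if it is reduced and $H^0(Y_b,\ft\otimes\cO_{Y_b})^W=0$. For instance, integral covers are elliptic.

\begin{thmb}
Let $(E,\theta)$ lie on any Liouville torus with reduced cameral cover. For $q\in Y_o$, trivialise $E$ near $\pi(q)$, write $\theta=\Ad(g)\lambda$ near $q$, and let $A_\alpha$ be the root components of $g^{-1}dg$. Denote by $\hat\xi$ the primitive of $\xi$ vanishing at $q$. Then
\[
c_o(\xi,\eta,\zeta)=\sum_{q\in Y_o}\Res_q\sum_{\alpha\in\cR}
\frac{\alpha(\hat\xi)\,\alpha(\hat\eta)\,\alpha(\hat\zeta)}{\alpha(\lambda)}\,\la A_\alpha,A_{-\alpha}\ra .
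\]
If the cover is elliptic, one can arrange that $g=z^{-x}$, where $z$ is a coordinate centred at $\pi(q)$ and $x\in\fg$ is constant. The last factor is then $\la x_\alpha,x_{-\alpha}\ra(dz/z)^2$.
\end{thmb}

It remains to decide which leaves carry a cubic. The semi-simple part of a germ of Higgs field is conjugate to a Puiseux series $\sum_r\lambda_rz^r\,dz/z$, with $\lambda_r\in\ft$. Its \emph{principal part} is the sum of the terms with $r\le0$, taken modulo $W$. We call a coadjoint orbit \emph{spectrally rigid} if all germs with polar part in this orbit have the same principal part. (The partition of the loop algebra according to the terms with $r<0$ is studied in \cite{NY}.)

\begin{thmc}
If $X$ has genus at least two, a symplectic leaf is an ACIHS if and only if all its coadjoint orbits are spectrally rigid. In genus zero and one the condition is still sufficient, and it is necessary for leaves containing a point with elliptic cameral cover.
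\end{thmc}

Orbits with a simple pole are spectrally rigid, so Theorem A computes the cubic on all leaves when $D$ is reduced. So are orbits of unramified irregular type, with arbitrary residue in the centraliser (Lemma \ref{perturb} with $x=0$). On the other hand, if $e,f$ are the standard nilpotents of $\mathfrak{sl}_2$, then $(z^{-2}e+tf)dz$ has eigenvalues $\pm\sqrt t\,dz/z$. So in genus at least two the leaf with $D=2p$ and polar part $z^{-2}e\,dz$ has no Liouville tori, although it has maximal rank.

We do not treat Higgs bundles which are not regularly stable. The two formulae also leave out some special Liouville tori with non-reduced cameral cover, where we obtain the cubic only as a limit of the one in Theorem A.

In place of the abelianisation theorem used in \cite{BD}, we integrate the Hamiltonian flows directly. That the normalised cameral curve should describe their compact part is an idea of Ng\^o \cite{Ngo}. Theorem A then follows from the motion of the branch points, as in \cite{Bal} and \cite{BD}. For Theorem C we adapt the Borel reductions by which Faltings \cite{Fal} and Ginzburg \cite{Gin} proved that the nilpotent cone is isotropic. The main new ingredient is a normal form for Cartan subalgebras over a disc, Proposition \ref{normal}. It can be read as a bound on the fixed points of a torus in the Bruhat--Tits building; see \cite{LN} for related fixed point problems.

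Sections \ref{leaves} and \ref{covers} describe the leaves and the normalised cameral covers. In Section \ref{abel} we find the Liouville tori, and in Section \ref{disc} we prove the normal form. Theorems A and B are proved in Section \ref{proofAB}, and Theorem C in Section \ref{proofC}.

\subsection*{Notation and conventions}
The genus of $X$ is $g_X$, and $L=K_X(D)$. The group $G$ is connected. We fix Cartan and Borel subalgebras $\ft\subset\fb\subset\fg$, with maximal torus $T$, roots $\cR$ and Weyl group $W$. The Hitchin base is $\cB=H^0(X,\ft\otimes L/W)$. The Killing form is $\la\ ,\ \ra$, and $\pr$ denotes orthogonal projection. The quadratic residue $\Res^2$ is the coefficient of $(dw/w)^2$. In local arguments $\cO=\CC\{z\}$, $\cK$ is its fraction field, and $\overline\cK$ is the field of convergent Puiseux series. We use Steinberg's theorem that torsors under connected linear groups are trivial over $\cK$, and over function fields of curves over algebraically closed fields of characteristic zero (\cite{Ser}, III.2.3).

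\section{Symplectic leaves and the cubic}\label{leaves}
\subsection{The symplectic form}
Let $\Higgs$ be the moduli space of pairs $(E,\theta)$, $\theta\in H^0(\ad E\otimes L)$, which are regularly stable, i.e., stable with automorphism group $Z(G)$. We recall some facts from \cite{Bot}, \cite{Mar}, \cite{Mar2}. This space is smooth. Its tangent and cotangent spaces are $\HH^1(\cC)$ and $\HH^1(\cC(-D))$, where $\cC$ is the complex $\ad\theta:\ad E\to\ad E\otimes L$. The Poisson tensor is induced by $\cC(-D)\subset\cC$. A leaf $S$ is a connected component of the locus where the polar part of $\theta$ at each $p\in\supp D$ lies in a fixed $G(\cO)$-orbit $\bO_p\subset\fg(\cK)dz/\fg(\cO)dz$. One has
\begin{equation}\label{dim}
\dim S=(2g_X-2)\dim G+\sum_p\dim\bO_p .
\end{equation}

A small holomorphic family in $S$ can be trivialised near $D$ in such a way that the polar parts are constant, and we always do so. In Dolbeault terms, a tangent vector to $S$ is then a pair of smooth $\ad E$-valued forms $(a,\phi)$, of types $(0,1)$ and $(1,0)$, with $a=0$ near $D$ and $\db\phi+[a,\theta]=0$. It is zero precisely when it equals $(\db u,[\theta,u])$ for a smooth section $u$ of $\ad E$. The symplectic form is
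\begin{equation}\label{omega}
\omega\big((a_1,\phi_1),(a_2,\phi_2)\big)=\frac1{2\pi i}\int_X\big(\la\phi_1\wedge a_2\ra-\la\phi_2\wedge a_1\ra\big) .
\end{equation}

\subsection{The cubic}
The components of $h$ Poisson commute, so $h$ has rank at most $\frac12\dim S$. Hence it has constant rank near a Liouville torus $F$, and a neighbourhood of $F$ is a smooth family of Lagrangian complex tori over a germ $(\bB,o)$. Contraction with $\omega$ identifies $T_\bB$ with the Hodge bundle of this family. Given a polarisation, let $Q$ be $1/2\pi i$ times the corresponding pairing on $H^1$. The cubic is
\[
c(\xi,\eta,\zeta)=Q(\nabla^{GM}_\xi\eta,\zeta).
\]
As in \cite{BD}, we use the polarisation coming from the cameral curve and the Killing form; see Section \ref{periods}.

\section{Normalised cameral covers}\label{covers}
\subsection{Eigenvalues}
Let $m=(E,\theta)\in S$ and $o=h(m)$, with $\fD_o\ne0$. Write $Y=Y_o$, $V=V_o$ and $U=X\setminus(\supp D\cup Z(\fD_o))$.

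Consider a point of $X$ where $\fD_o\neq0$. Trivialise $L$, choose a frame in which the semi-simple part $\theta_{ss}$ lies in $\ft$ at this point, and let $M$ be its centraliser, a connected Levi subgroup. The map
\begin{equation}\label{ift}
\fm^\perp\times\fm\to\fg,\qquad (s,y)\mapsto\Ad(\exp s)y
\end{equation}
is a local isomorphism at $(0,\theta)$. So, for nearby points of $S\times X$, the Higgs field can be conjugated holomorphically into $\fm$. By the definition of $\fD$ the number of non-vanishing roots cannot increase, so the $[\fm,\fm]$-component is nilpotent. The central component is a branch of $\lambda$. Thus $\pi$ is unramified outside $Z(\fD_o)$, and there $\lambda$ depends holomorphically on $m$.

The centre of $\fm$ is $\ft^{W_M}$, and $M$ acts trivially on it. Hence there is a canonical holomorphic isomorphism $v\mapsto v_\theta$ from $\pi_*(\ft\otimes\cO_Y)^W|_U$ to the bundle of centres of the centralisers of $\theta_{ss}$. Differentiating $\lambda$, \emph{with the point of $X$ held fixed}, gives a map
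\begin{equation}\label{delta}
\delta:T_{S,m}\to H^0(\pi^{-1}U,\ft\otimes K_Y)^W,\qquad \la v,\delta(a,\phi)\ra=\la v_\theta,\phi\ra .
\end{equation}
We have $\ker\delta=\ker dh$, because $\ft^{W_M}\to\ft/W$ is an immersion at points with stabiliser $W_M$.

The space $V$ is the $(1,0)$-part of the Hodge structure $H^1(Y,\ft_\QQ)^W$. So the functionals $\xi\mapsto\oint_\gamma\la\mu,\xi\ra$, for cocharacters $\mu$ and simple loops $\gamma\subset\pi^{-1}U$, generate a lattice $\Gamma\subset V^\vee$. By the generalised Prym variety of $Y$ we mean $V^\vee/\Gamma$.

\subsection{Moving branch points}\label{moving}
Suppose that in some family the number of distinct zeros of $\fD_b$ is constant. Then the zeros move holomorphically and keep their multiplicities. The curves $Y_b$ form a smooth family, in which $\pi$ is given locally by $z=z_0(b)+w^e$. For a holomorphic function $f(b,w)$, the derivative at fixed $z$ is
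\begin{equation}\label{chain}
\partial_\xi f=-(\partial_\xi z_0)\frac{df}{dz}+\text{holomorphic terms}.
\end{equation}
In such a family $\dim V_b$ is constant. This applies to a dense Zariski open subset of $S$.

\section{Abelianisation}\label{abel}
\subsection{Hamiltonian flows}
We keep the notation of Section \ref{covers}. Let $\cA$ be the space of $W$-invariant $\ft$-valued $(0,1)$-forms with compact support in $\pi^{-1}U$.

\begin{proposition}\label{flows}
\begin{enumerate}
\item The formula $(\db_E,\theta)\mapsto(\db_E+v_\theta,\theta)$ defines an action of $\cA$ on $h^{-1}(o)$. Its generators $H_v=(v_\theta,0)$ satisfy
$\omega(\,\cdot\,,H_v)=\frac1{2\pi i}\int_X\la\delta(\cdot)\wedge v\ra$.
\item If $H_v(m)=0$, then $v=\db u$ for a smooth invariant function $u:Y\to\ft$. If the cameral cover is reduced, we can take $u$ such that $u_\theta$ extends smoothly over $X$.
\item One has $V\subset\im\delta$.
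\end{enumerate}
\end{proposition}
\begin{proof}
(1) The field $\theta$ stays holomorphic, since it commutes with $v_\theta$. A parabolic subalgebra containing $\theta$ contains a Cartan subalgebra through $\theta_{ss}$, and hence contains $v_\theta$. So the two holomorphic structures have the same $\theta$-invariant holomorphic parabolic reductions, with the same degrees. A gauge transformation fixing $\theta$ fixes $v_\theta$, so they also have the same automorphisms. The polar parts do not change, and therefore the flow stays in $S$. The formula follows from \eqref{omega} and \eqref{delta}.

(2) We have $v_\theta=\db u'$, where $u'$ is a smooth section of $\ad E$ commuting with $\theta$. Over $U$, let $u_\theta$ be the projection of $u'$ to the centre of the centraliser of $\theta_{ss}$. Then $\db u=v$. At each point the semi-simple part of $u'$ is $M$-conjugate to some $t\in\ft$, and $u$ is the projection of $t$ to $\ft^{W_M}$. The eigenvalues of $\ad u'$ are bounded on $X$, so $u$ is bounded. Being holomorphic near the punctures, it extends to $Y$. If the cover is reduced, then $u_\theta=u'$.

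(3) If $v$ annihilates $\im\delta$, then $H_v(m)=0$ by (1). By (2) and Stokes' theorem, $v$ annihilates $V$. The claim follows, since $\cA$ separates the invariant holomorphic forms on $\pi^{-1}U$ and both spaces are finite-dimensional.
\end{proof}

For $p\in X$ and a germ $u\in\pi_*(\ft\otimes\cO_Y)^W_p$ put $v(u)=\db(\chi u)\in\cA$, where $\chi$ is a cut-off function equal to $1$ near $p$. The pairing of $v(u)$ with an invariant form $\xi$ is, up to sign, $\Res_p\la u,\xi\ra$.

\begin{proposition}\label{tori}
The component $F$ of $h^{-1}(o)$ through $m$ is a Liouville torus if and only if $\dim S=2\dim V$. In this case $\im\delta=V$, and the flows identify $F$ with the quotient of $V^\vee$ by a lattice commensurable with $\Gamma$.
\end{proposition}
\begin{proof}
Let $\dim S=2\dim V$. By Proposition \ref{flows}(3), at each point of $F$ we have $\im\delta=V$, and $h$ has rank $\frac12\dim S$. So $F$ is smooth, and $\cA$ acts through a locally free transitive action of $V^\vee$.

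Given $\gamma$ and $\mu$, choose a smooth map $f:Y\to S^1$ which equals $1$ outside a collar of $\gamma$ and winds once across the collar. The product $k$ of the $W$-translates of $\mu\circ f$ is an equivariant map $Y\to T$, with values in the connected centres of the groups $M$. The gauge transformation $k_\theta$ fixes $\theta$ and adds $(k^{-1}\db k)_\theta$ to $\db_E$. Hence $k^{-1}\db k\in\cA$ acts trivially. Its image in $V^\vee$ is $\pm\frac{|W|}{\deg\pi}\oint_\gamma\la\mu,\cdot\,\ra$. So the stabiliser, which is discrete, contains a multiple of $\Gamma$, and $F$ is compact.

Conversely, let $F$ be a Liouville torus, and $u$ a germ as above. The time $t$ flow of $v(u)$ is the Hecke modification of $E$ at $p$ by $\exp(tu_\theta)$. The operator $\ad u_\theta$ is meromorphic with bounded eigenvalues, hence integral over $\cO$. It therefore preserves two lattices $\Lambda_1\subset\fg(\cO)\subset\Lambda_2$. Let $J\subset GL(\Lambda_2/\Lambda_1)$ be the Zariski closure of the one-parameter group which it generates. Our modifications are Zariski dense in the $J$-orbit of the lattice $\fg(\cO)$, which is thus a unirational subvariety of the affine Grassmannian. Hecke modification gives a rational map from this orbit to $F$. As $F$ is a complex torus, the map is constant, so $H_{v(u)}(m)=0$. Thus $\Res_p\la u,\xi\ra=0$ for all $p$, $u$ and $\xi\in\im\delta$. This means that $\im\delta\subset V$. Equality holds by Proposition \ref{flows}(3), and so $\dim V=\frac12\dim S$.
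\end{proof}

\subsection{Periods}\label{periods}
For a Liouville torus we obtain an isomorphism of Hodge structures $H^1(F,\QQ)\simeq H^1(Y,\ft_\QQ)^W$. By Proposition \ref{flows}(1), it can be normalised so that contraction with $\omega$ becomes $\xi\mapsto\partial_\xi\lambda$. We put $Q=\frac1{2\pi i}\int_Y\la\,\cdot\wedge\cdot\,\ra$.

A loop $\gamma\subset\pi^{-1}U$ deforms to a loop on $Y_b$, for $b\in\bB$ near $o$, with the same image in $X$. This is so even if the genus of $Y_b$ jumps. The functional $\oint_\gamma\la\mu,\cdot\,\ra$ is continuous in $b$, and a fixed multiple of it lies in the period lattice. So it is a flat section of the homology bundle of the Liouville tori. These sections span that bundle at $o$, hence near $o$, and the intersection numbers of the loops are constant. Consequently $Q$ is flat, and $\nabla^{GM}$ is computed by differentiating forms with the point of $X$ held fixed.

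\subsection{Local consequences}
\begin{proposition}\label{local}
Let $(E,\theta)$ lie on a Liouville torus with reduced cameral cover. Trivialise $E$ near $p\in X$, and let $\fh\subset\fg(\cK)$ be the centraliser of $\theta$.
\begin{enumerate}
\item Elements of $\fh$ whose eigenvalues tend to zero at $p$ are holomorphic. If the cover is elliptic, so are all elements with bounded eigenvalues.
\item Every $\phi\in\fg(\cO)dz$ orthogonal to $\fh$ belongs to $[\theta,\fg(\cO)]$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) An element with bounded eigenvalues has the form $u_\theta$, for a germ $u$ as above. The form $v(u)$ annihilates $V=\im\delta$. By Proposition \ref{flows}, there is $t\in H^0(Y,\ft\otimes\cO_Y)^W$ such that $(t-u)_\theta$ is holomorphic at $p$. In the elliptic case $t=0$. In general $t$ is locally constant. If $u$ vanishes over $p$, then $\ad t_\theta=f(\ad(t-u)_\theta)$, where $f$ is the locally constant function equal to $\nu$ near each eigenvalue $\nu$ of $\ad t$. So $t_\theta$ is holomorphic at $p$, and so is $u_\theta$.

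(2) Take two such forms, and write $\phi_j=[\theta,s_j]$ with $s_j\in\fg(\cK)$. The pairs $(s_j\db\chi,\chi\phi_j)$ lie in the Lagrangian subspace $\ker\delta$. By Stokes' theorem their symplectic product is $\pm\Res_p\la\phi_1,s_2\ra$. Thus $s_2$ pairs holomorphically with the direct summand $\fg(\cO)\cap\fh^\perp$ of $\fg(\cO)$, that is, $s_2\in\fg(\cO)+\fh$.
\end{proof}

\section{Cartan subalgebras over a disc}\label{disc}
In this section we may assume that $G$ is adjoint. Fix a compact form adapted to $\ft$. Let $y\mapsto y^*$ be the Hermitian adjoint, and $(y,y')=\la y,y'^*\ra$. Given a semi-simple $x\in\fg$, we write $\fg_j$ for the $j$-eigenspace of $\ad x$, and call $j$ the \emph{degree}.

\subsection{A bound on degrees}
\begin{lemma}\label{bound}
Let $x=x^*$ be orthogonal to $\ft$. Suppose that $\sigma=\exp(2\pi ix)$ normalises $\ft$, and that $\ft\subset\bigoplus_{|j|<1}\fg_j$. Then $\fg_j=0$ for $|j|>1$.
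\end{lemma}
\begin{proof}
We may take $\fg$ simple. Choose an orthonormal basis $t_i$ of $\ft$ consisting of eigenvectors of $\sigma$. Then $t_i=t_i^++t_i^-$, with degrees $r_i\in[0,1)$ and $r_i-1$, and $t_i^-=0$ if $r_i=0$. In any representation, $\Delta=\sum t_i^*t_i$ acts on the $\ft$-weight space of weight $\mu$ by $|\mu|^2$.

Suppose first that $\fg$ is simply laced. Then $\Delta$ is a scalar $\kappa>0$ on $\ft^\perp$. We have $[t_i,x]=t_i^--r_it_i$, so the degree zero part of $\kappa x=\Delta x$ reads
\[
\kappa x=\sum_i[(t_i^-)^*,t_i^-].
\]
Let $v$ be a unit vector of the highest degree $j$. It commutes with each $(t_i^-)^*$, and so
\[
\kappa j=\sum_i\|[t_i^-,v]\|^2\le\sum_i\|[t_i,v]\|^2=(\Delta v,v)\le\kappa .
\]

Otherwise we use the embeddings $B_n\subset D_{n+1}$, $C_n\subset A_{2n-1}$, $F_4\subset E_6$, $G_2\subset D_4$, with compatible compact forms. In each case the larger algebra is $\fg\oplus N$, the non-zero weights of $N$ are short roots, and $\ft\oplus N^\ft$ is a Cartan subalgebra. The latter is $\sigma$-stable and orthogonal to $x$. By the first case, it is enough to show that the degrees occurring in $N^\ft$ lie in $(-1,1)$.

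The orthogonal projector $P$ of $N$ onto $N^\ft$ equals $1-\Delta/\kappa'$, where $\kappa'$ is the squared length of a short root. So $P$ changes degrees by $0$ or $\pm1$. Let $j$ be maximal such that $u=Pv\neq0$ for some $v$ of degree $j$. As $P$ is self-adjoint, $N^\ft$ lies in degrees $\le j$. Therefore $u=u_j+u_{j-1}$, and $u_j\neq0$ because $(u,v)=\|u\|^2$. Since $x$ is a sum of root vectors,
\[
0=([x,u],u)=j\|u_j\|^2+(j-1)\|u_{j-1}\|^2 .
\]
Hence $j<1$. Applying $*$ gives the lower bound.
\end{proof}

\subsection{The normal form}
\begin{proposition}\label{normal}
Let $\fh\subset\fg(\cK)$ be a Cartan subalgebra whose elements with bounded eigenvalues are all holomorphic. After conjugation by $G(\cO)$,
\[
\fh\otimes\overline\cK=\Ad(z^{-x})(\ft\otimes\overline\cK),
\]
where $x$ has rational degrees and satisfies the hypotheses of Lemma \ref{bound}. In particular all degrees lie in $[-1,1]$.
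\end{proposition}
\begin{proof}
Choose $g\in G(\overline\cK)$ conjugating $\ft$ to $\fh$. Its monodromy around $z=0$ determines an element of $W$. Lift it to a unitary element of finite order in $N_G(T)$. By Steinberg's theorem for the torus with Lie algebra $\fh$, we can multiply $g$ by an element of $T(\overline\cK)$ so that the monodromy is given by this lift. We write it as $g\mapsto g\sigma^{-1}$.

For general $t\in\ft^\sigma$, the element $\Ad(g)t$ belongs to $\fh$. It is holomorphic, with values in the closed orbit of $t$. After conjugating $\fh$ by $G(\cO)$ we may assume that it equals $t$. Then $g$ and $\sigma$ lie in the Levi subgroup $M=Z_G(\ft^\sigma)$.

Let $g$ be meromorphic in $w=z^{1/e}$. The coset $gM(\CC\{w\})$ is a Galois-fixed point of the enlarged Bruhat--Tits building of $M$. For a tame extension the fixed points form the building over the ground field (Rousseau's theorem, see \cite{Pra}), which is the union of the $M(\cO)$-translates of the standard apartment. So $g\in M(\cO)z^{-x}M(\CC\{w\})$ for a rational cocharacter $x$ of $M$. Conjugating $x$ and $\fh$, we may assume that
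\[
g=z^{-x}\exp y,\qquad y\in w\,\fm\{w\}.
\]
Comparing monodromies, we find that $\sigma=\exp(2\pi ix)$ and that $\Ad(z^{-x})y$ is single-valued.

The reductive group $(M^\sigma)^0$ is $*$-stable. By its Iwasawa decomposition, $x$ is conjugate to a Hermitian $x'$ under the parabolic subgroup with Lie algebra $\fm^\sigma\cap\fg_{\le0}$. Then $z^{-x}z^{x'}\in M(\cO)$, so we may assume that $x=x^*$.

Let $t\in\ft$ satisfy $\Ad(\sigma)t=\exp(2\pi ir)t$, with $0\le r<1$. The element $z^r\Ad(g)t$ lies in $\fh$ and has bounded eigenvalues, so it is holomorphic. Its component of degree $j$ is $z^{r-j}(t_j+O(w))$. Hence $t_j=0$ for $j>r$. Since $\ft$ is $*$-stable, $\ft\subset\bigoplus_{|j|<1}\fg_j$.

The projection $x_0=\pr_\ft x$ lies in $\ft^\sigma$. It is rational and central in $\fm$. Replacing $g$ by $gz^{x_0}$ replaces $x$ by $x-x_0$ and preserves the grading of $\fm\supset\ft$. Now Lemma \ref{bound} applies. It shows that the single-valued germ $\Ad(z^{-x})y$ has order $>-1$, and so is holomorphic. Thus $g=\exp(\Ad(z^{-x})y)\,z^{-x}\in G(\cO)z^{-x}$.
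\end{proof}

\subsection{Perturbations}
From now on we write germs of Higgs fields as $\Theta\,dz/z$, with $\Theta\in\fg(\cK)$. The germs with the same polar part as $\Theta$ are $\Theta+zC$, $C\in\fg(\cO)$.

\begin{lemma}\label{perturb}
Let $\Theta_0=\Ad(z^{-x})(\psi+\beta_0)\in\fg(\cK)$, where $x$ has degrees in $[-1,1]\cap\frac1e\mathbb Z$, $\psi\in w^{-1}\ft[w^{-1}]$ has centraliser $\fl\subset\fg$, and $\beta_0\in\fl\{w\}$, $w=z^{1/e}$. Let $\Theta=\Theta_0+zC$.
\begin{enumerate}
\item The principal part of $\Theta$ is $\psi+t$, where $t\in\ft$ is conjugate in $\fl$ to the semi-simple part of $\beta_0(0)+\pr_\fl C(0)_{-1}$.
\item One has $\Theta=\Psi+R$ in $\fg(\cK)$, holomorphically in $C$. Here $\Psi$ is conjugate to $\psi$ and central in the centraliser of $\Theta_{ss}$, and the eigenvalues of $R$ tend to those of $t$.
\item If $\fm\subset\fg(\cK)$ is the centraliser of $\Psi$, then $z(\ad\Theta)^{-1}\pr_{\fm^\perp}$ preserves $\fg(\cO)$.
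\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Ad(z^x)\Theta=\psi+\beta$, with $\beta$ holomorphic in $w$ and $\beta(0)=\beta_0(0)+C(0)_{-1}$. Let $n$ be the order of the pole of $\psi$. Apply \eqref{ift}, for the centraliser of the leading coefficient, to $w^n(\psi+\beta)$. The resulting conjugation is trivial modulo $w^n$. Repeating this inside the centraliser, we find $k\in G(\CC\{w\})$, holomorphic in $C$, with
\[
\Theta=\Ad(z^{-x}k)(\psi+\beta'),\qquad \beta'\in\fl\{w\},\quad\beta'(0)=\pr_\fl\beta(0).
\]
This proves (1). Put $\Psi=\Ad(z^{-x}k)\psi$. On each generalised eigenspace of $\ad\Theta$, the operator $\ad\Psi$ acts by the part of negative order of the eigenvalue. So $\Psi$ is single-valued, and (2) follows. Finally, the inverse of $\ad(\psi+\beta')$ on $\fl^\perp$ has positive order, and $\Ad(z^{-x}k)^{\pm1}$ has order $\ge-1$. The operator in (3) is thus single-valued of order $>-1$, hence holomorphic.
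\end{proof}

\section{Proof of Theorems A and B}\label{proofAB}
\subsection{A first residue formula}
The first part of Theorem A is Proposition \ref{tori}. Extend $\eta\in T_{\bB,o}$ to a vector field, and identify it with the family of forms $\partial_\eta\lambda$. By Section \ref{periods}, the form $\partial_\xi\eta$ on $\pi^{-1}U$ has the same periods as the class $\nabla^{GM}_\xi\eta\in H^1(Y,\ft)^W$. In particular it has no residues. The reciprocity law for differentials of the first and second kind gives
\begin{equation}\label{master}
c_o(\xi,\eta,\zeta)=-\sum_{q\in Y}\Res_q\la\hat\zeta,\partial_\xi\eta\ra .
\end{equation}

\subsection{Proof of Theorem A}
We use the coordinates $z=z_0(b)+w^e$ of Section \ref{moving}. Integrating by parts and applying \eqref{chain} to $\hat\eta$, we see that $q$ contributes
\[
\Res_q\la\zeta,\partial_\xi\hat\eta\ra=-(\partial_\xi z_0)\Res_q\frac{\la\eta,\zeta\ra}{dz}.
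\]
This vanishes if $e=1$. For $e\ge2$, the holomorphic quadratic differential $\la\eta,\zeta\ra$ is invariant under the inertia group, so it equals $(aw^{e-2}+\dots)dw^2$. The contribution is $-a\,\partial_\xi z_0/e$.

If $\fD_o$ vanishes to order $n$ at $\pi(q)$, then $\pi^*(\partial_\xi\fD/\fD)=-n(\partial_\xi z_0)w^{-e}+O(1)$. The quadratic residue in Theorem A is therefore $-na\,\partial_\xi z_0$. Since $\ord_q\pi^*\fD_o=ne$, the theorem follows. \qed

\subsection{Proof of Theorem B}
Choose a local section of the Lagrangian fibration through $(E,\theta)$, and trivialise the corresponding family near $\pi(q)$ as in Section \ref{leaves}. All derivatives of $\theta$ along $\bB$ are then holomorphic. For a $\fg$-valued form $\phi$, let $\phi^\alpha$ be the root components of $\Ad(g^{-1})\phi$.

By \eqref{delta}, $\eta=\pr_\ft\Ad(g^{-1})\partial_\eta\theta$. Differentiating this, away from $q$, gives
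\[
-\la\hat\zeta,\partial_\xi\eta\ra=-\la\hat\zeta_\theta,\partial_\xi\partial_\eta\theta\ra+I(\partial_\xi\theta,\partial_\eta\theta),
\]
where, for any $s$ with $[s,\theta]=\pr_{\fh^\perp}\phi$, we put
\[
I(\phi,\phi')=\la\hat\zeta_\theta,[s,\phi']\ra=-\sum_{\alpha\in\cR}\frac{\alpha(\hat\zeta)}{\alpha(\lambda)}\la\phi^\alpha,\phi'^{\,-\alpha}\ra .
\]
By Proposition \ref{local}(1), $\hat\xi_\theta$, $\hat\eta_\theta$ and $\hat\zeta_\theta$ are holomorphic. So only $I$ contributes to \eqref{master}.

The form $I$ is symmetric. If $\phi,\phi'$ are holomorphic and $\phi\perp\fh$, then by Proposition \ref{local}(2) we may take $s$ holomorphic, and $I(\phi,\phi')$ has no residue. Hence, for holomorphic arguments, the residue of $I$ depends only on their projections to $\fh$. We may therefore replace $\partial_\xi\theta$ by the holomorphic form
\[
d(\hat\xi_\theta)=\Ad(g)\Big(\xi-\sum_\alpha\alpha(\hat\xi)A_\alpha\Big),
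\]
and likewise for $\eta$. This gives the formula. Note that $\la A_\alpha,A_{-\alpha}\ra$ is unchanged when $g$ is multiplied on the right by a $T$-valued function, so $g$ may be multivalued. The assertion about elliptic covers follows from Propositions \ref{local}(1) and \ref{normal}. \qed

\smallskip
At a ramification point of a smooth cameral cover, $x$ is conjugate to $\check\alpha/4$ in the $\mathfrak{sl}_2$ of the vanishing root $\alpha$. The local term becomes
\[
\Res^2_q\sum_{\alpha\in\cR}\frac1{2\la\alpha,\alpha\ra}\,\frac{\alpha(\xi)\alpha(\eta)\alpha(\zeta)}{\alpha(\lambda)} .
\]
This is the term in Theorem B of \cite{BD}, except for the weights, which equal $1$ for $SL_2$ and are needed in general for agreement with Theorem A.

\section{Proof of Theorem C}\label{proofC}
\subsection{Spectrally rigid orbits}
\begin{lemma}\label{rigid}
Fix a polar part in a spectrally rigid orbit. After conjugation by $G(\cO)$, Lemma \ref{perturb} applies to the germs with this polar part. For all of them $R$ is holomorphic, and $R(0)$ lies in one of finitely many adjoint orbits.
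\end{lemma}
\begin{proof}
Let $\Theta$ be such a germ. For $C$ in a dense Zariski open subset of $\fg$, the germ $\Theta+zC$ is regular semi-simple, and the order of its discriminant is constant. Its eigenvalues are then meromorphic in a root $w$ of $z$, and locally holomorphic in $C$. By rigidity, their derivative in any direction $C'\in\fg$ vanishes at $w=0$. So, as in \eqref{delta}, $\la u,zC'\ra$ vanishes at $0$ for every $u$ with bounded eigenvalues in the centraliser of $\Theta+zC$. Every such $u$ is thus holomorphic.

Proposition \ref{normal} now provides a germ $\Theta_0$ as in Lemma \ref{perturb}. We have also shown that $R$ is holomorphic for $\Theta+zC$ with $C$ general. By continuity of the Laurent coefficients, it is holomorphic for $\Theta$. The eigenvalues of $R(0)$ are fixed by rigidity.
\end{proof}

\subsection{The fibres are isotropic}
Let $\varpi([s_1,y],[s_2,y])=-\la y,[s_1,s_2]\ra$ be the Kostant--Kirillov form. We use the fact that an adjoint orbit meets a Borel subalgebra in an isotropic subvariety (\cite{CG}, Theorem 3.3.7).

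Let $y$ and $k$ be holomorphic maps from a manifold to $\fg$ and $G$, with $y\in\Ad(k)\fb$. For tangent vectors $\partial_1,\partial_2$ put $u_j=(\partial_jk)k^{-1}$ and
\[
\tau(y)=\la\partial_1y,u_2\ra-\la\partial_2y,u_1\ra+\la y,[u_1,u_2]\ra .
\]
If $y$ stays in one adjoint orbit, then
\begin{equation}\label{kks}
\tau(y)=\varpi(\partial_1y,\partial_2y).
\end{equation}
Indeed, if $\partial_jy=[s_j,y]$, the difference of the two sides is $\la y,[u_1-s_1,u_2-s_2]\ra$. Up to sign, this is the pullback of $\varpi$ by the $\fb$-valued map $\Ad(k^{-1})y$.

\begin{proposition}\label{isotropic}
If all $\bO_p$ are spectrally rigid, the fibres of $h:S\to\cB$ are isotropic.
\end{proposition}
\begin{proof}
Let $Z$ be an irreducible component of $h^{-1}(b)$, and $Y'$ a component of $Y_b$. It is enough to show that $\omega$ vanishes on some non-empty open subset of the smooth locus of $Z$.

Apply Steinberg's theorem over the function field of $Y'$, with constants $\overline{\CC(Z)}$. It shows that $\pi^*E$ is generically trivial and that $\theta_{ss}$ is conjugate to $\lambda$. The nilpotent part can then be conjugated into $\fb$ within the split centraliser of $\lambda$. A generic Borel reduction extends over a smooth curve. So on a small open subset of $Z$ there is a holomorphic family of Borel reductions of $\pi^*E|_{Y'}$ containing $\theta$, in which the $\ft$-component of $\theta$ is the fixed form $\lambda$.

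Near a point $q\in Y'$ over $D$, let the reduction be given by a holomorphic $G$-valued function $k$. Take tangent vectors $\partial_j=(a_j,\phi_j)$, $j=1,2$, to $Z$. Represent the velocities of the reduction by smooth sections $u_j$ of $\pi^*\ad E$, equal to $(\partial_jk)k^{-1}$ near each such $q$. Then $a_j+\db u_j$ takes values in the Borel subalgebras, and $\phi_j+[\theta,u_j]$ in their nilradicals. So the integrand of \eqref{omega} vanishes on these modified pairs. Expanding it, and using $\db\phi_j+[a_j,\theta]=0$, we find
\[
\la\phi_1\wedge a_2\ra-\la\phi_2\wedge a_1\ra=d\big(\la\phi_1,u_2\ra-\la\phi_2,u_1\ra+\la\theta,[u_1,u_2]\ra\big)
\]
on $Y'$, away from the poles. Near $q$ the form in brackets is $\tau(\Theta)dz/z$. By Stokes' theorem, it suffices to show that the constant term of $\tau(\Theta)$ at each $q$ is zero.

Write $\Theta=\Psi+R$ as in Lemma \ref{rigid}, and put $\rho=R(0)$. After shrinking the open subset, $\rho$ stays in one adjoint orbit. Since $\Psi$ is central in the centraliser of $\Theta_{ss}$, it lies in $\Ad(k)\fb$, and hence so does $R$. The conjugacy class of $\Psi$ is fixed, so $\partial_j\Psi=[s_j,\Psi]$ for a unique $s_j\in\fm^\perp$. Differentiating $[\Psi,\Theta]=0$ gives
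\[
[s_j,\Theta]=\pr_{\fm^\perp}\partial_j\Theta,\qquad \partial_jR-[s_j,R]=\pr_\fm\partial_j\Theta .
\]
As $\partial_j\Theta\in z\fg(\cO)$, Lemma \ref{perturb}(3) shows that $s_j$ is holomorphic. In particular $\la\Theta,[s_1,s_2]\ra=-\la\partial_1\Theta,s_2\ra$ vanishes at $0$. Apply \eqref{kks} to $\Psi$ at each $z\neq0$, and to $\rho$. The constant term of $\tau(\Theta)$ is then seen to be
\begin{equation}\label{const}
\la\rho,[s_1(0),s_2(0)]\ra+\varpi(\partial_1\rho,\partial_2\rho).
\end{equation}

Let $\fq\subset\fg$ be the subalgebra of values at $0$ of elements of $\fm\cap\fg(\cO)$, and put $\fr=\fq\cap\fq^\perp$. Then $\rho\in\fq$ and $s_j(0)\in\fq^\perp$. The vector
\[
n_j=\partial_j\rho-[s_j(0),\rho]=(\pr_\fm\partial_j\Theta)(0)
\]
lies in $\fq$. It is also orthogonal to $\fq$, because $\partial_j\Theta$ vanishes at $0$. So $n_j\in\fr$, and $\la n_i,s_j(0)\ra=0$. Therefore \eqref{const} reduces to $\varpi(n_1,n_2)$.

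The $s_j$ are the values of a $\fg(\cO)$-valued holomorphic 1-form $s$. In a chart of $Z$ centred at the point under consideration, solve $d\ell\,\ell^{-1}=s$ along the rays, with $\ell\in G(\cO)$ equal to $1$ at the centre. After conjugation by $\ell^{-1}$ the element $\Psi$ is constant, and hence so are $\fq$ and $\fr$. The conjugate of $\rho$ has radial derivative in $\fr$, so it takes values in the affine space $\rho+\fr$ attached to the centre. Its derivatives at the centre are the $n_j$.

Now $\fr$ is an ideal of $\fq$ on which the Killing form of $\fg$ vanishes. By Cartan's criterion $\CC\rho+\fr$ is solvable, so it lies in a Borel subalgebra. The intersection of that subalgebra with the orbit of $\rho$ is isotropic, and hence $\varpi(n_1,n_2)=0$.
\end{proof}

\subsection{Sufficiency}
Let all $\bO_p$ be spectrally rigid, and let $m\in S$ be general. Near $m$ the rank of $h$ is constant, and the points of $\supp D\cup Z(\fD_b)$ do not collide. Away from $D$ we have $\lambda=f\,dz$, with $f$ holomorphic on $Y_b$, so $\partial_\xi\lambda$ is holomorphic by \eqref{chain}. Over $D$ the point $z_0$ and the principal part are fixed, so $\partial_\xi\lambda$ is holomorphic there too. Thus $\im\delta=V$. By Proposition \ref{isotropic} the rank of $h$ is at least $\frac12\dim S$, hence equal to it. By Proposition \ref{tori}, $m$ lies on a Liouville torus.

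\subsection{Necessity}
Suppose that $S$ is an ACIHS and contains a point with elliptic cameral cover. A reduced cover is elliptic when its monodromy group fixes no non-zero vector of $\ft$. Small deformations can only enlarge this group, so some Liouville torus has elliptic cover. Take a point of this torus, and let $\Theta\,dz/z$ be its germ at $p\in\supp D$.

By Propositions \ref{local}(1) and \ref{normal} we may write $\Theta=\Ad(z^{-x})(\psi+\beta_0)$ as in Lemma \ref{perturb}, with $\beta_0\in\ft\{w\}$. Here $\beta_0(0)\in\ft^\sigma\subset\fg_0$, and $R=\Ad(z^{-x})\beta_0$ is holomorphic.

Let $v\in\fg_{-1}$. It is orthogonal to $\ft$, so $zv=\Ad(z^{-x})v$ is orthogonal to $\fh$. By Proposition \ref{local}(2), $zv=[\Theta,s]$ with $s\in\fg(\cO)$. By Lemma \ref{perturb}(3), $\pr_{\fm^\perp}s$ is holomorphic, and hence so is $\pr_\fm s$. It follows that
\[
\Ad(z^{-x})\pr_\fl v=\pr_\fm(zv)=[R,\pr_\fm s]
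\]
is holomorphic. Thus $\pr_\fl v$ lies in the algebraic subalgebra $\fk=\fl\cap\fg_{\le0}$. It is also orthogonal to $\fk$, since $\fg_{-1}\perp\fg_{\le0}$.

The Killing form of $\fg$ is non-degenerate on a Levi factor of $\fk$, so $\fk\cap\fk^\perp$ is the Lie algebra of the unipotent radical. As $\beta_0(0)\in\fk$ is semi-simple, the semi-simple part of $\beta_0(0)+\pr_\fl v$ is conjugate to $\beta_0(0)$ under that radical. By Lemma \ref{perturb}(1), $\bO_p$ is spectrally rigid.

It remains to find an elliptic cover in every leaf when $g_X\ge2$. Consider the dense open subset of $S$ on which $n=h^0(\ad E\otimes K_X)$ is minimal, and let $\Sigma$ be its image in the stack of $G$-bundles. Then $\dim S\le\dim\Sigma+n+\sum\dim\bO_p$. By \eqref{dim}, the pairs $(E,\phi)$ with $E\in\Sigma$ and $\phi\in H^0(\ad E\otimes K_X)$ form a family of dimension at least $(2g_X-2)\dim G$.

On the stack of $K_X$-valued Higgs bundles, all Hitchin fibres have dimension $(g_X-1)\dim G$, as does the base (\cite{Fal}, \cite{Gin}). So our family dominates the base, and for some $(E,\theta)\in S$ there is a $\phi$ with smooth connected cameral cover. Regular stability is an open condition, so $(E,\theta+t\phi)\in S$ for all but finitely many $t$. For large $t$ its cameral cover is reduced, with monodromy group $W$, because $\phi+\theta/t$ is close to $\phi$ away from $D$. This completes the proof of Theorem C. \qed

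\smallskip
The ellipticity hypothesis cannot be dropped in genus zero. Take $G=PGL_2$, $D=2\cdot0+\infty$, and the field $\mathrm{diag}(1,-1)\,dz/z$ on the trivial bundle. Its Hecke modification at $0$ along a line which is not an eigenline is regularly stable. The orbit at $0$ has a non-zero nilpotent leading term and is not spectrally rigid. Yet by \eqref{dim} the leaf is a point, so it is trivially an ACIHS.

\end{document}
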